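\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Prob}[Th]{Problem}
\newtheorem{Ex}[Th]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Commutators of free operators]
{Commutators of free operators, squared Cauchy transforms, and
free multiplicative convolution}
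\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x$ and $y$ be freely independent operators. When both are
self-adjoint, Nica and Speicher computed the free cumulants of their
commutator. In this paper we determine the singular value distribution of
$xy-yx$ for arbitrary $x$ and $y$, which need not be normal or bounded.
Call a symmetric probability measure $\nu$ on $\R$ \emph{squarable} if its
Cauchy transform satisfies $G_\nu(z)^2=G_\rho(z^2)$ for a probability
measure $\rho$ on $[0,\infty)$. We show that the symmetrized singular value
distribution of the difference of two free copies of any operator is
squarable, and that the map $\nu\mapsto\rho$ turns the commutator into a free
multiplicative convolution. This gives a formula for the spectral
distribution of the group commutator $uvu^*v^*$ of any two free unitaries.
It also settles the regularity problem for commutators: with no hypotheses
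on the free variables, the distributions of $|xy-yx|$ and of $uvu^*v^*$ are
absolutely continuous, apart from a possible atom at $0$ and at $1$
respectively.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic problem of free probability is to describe the distribution of a
polynomial in freely independent variables. Such distributions are the
limiting spectra of polynomials in large, independently rotated matrices
\cite{V91}. For sums and products they are given by Voiculescu's free
convolutions $\boxplus$ and $\boxtimes$ \cite{V86,V87,BV}, and they have no
singular continuous part unless one of the variables is a scalar
\cite{Bel08,Ji}. The next case to be studied was the commutator of two
self-adjoint variables \cite{NS98}. Here we extend the work of Nica--Speicher
\cite{NS98}, using the subordination theory of Belinschi--Mai--Speicher
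\cite{BMS}, to obtain both a formula and a regularity theorem for the
commutator of two arbitrary free operators.

\begin{Def}\label{def:setting}
Let $\M$ be a von Neumann algebra with a faithful normal tracial state
$\tau$. An \emph{operator} is a closed, densely defined operator affiliated
with $\M$. Two operators are \emph{free} if the von Neumann algebras that they
generate are freely independent. For an operator $x$, let $\nu_x$ be the
symmetric probability measure on $\R$ whose image under $t\mapsto|t|$ is the
distribution of $|x|=(x^*x)^{1/2}$. We write
\[
[x,y]=xy-yx \qquad\text{and}\qquad x^\sharp=\tfrac12(x-x'),
\]
where $x'$ is a copy of $x$ which is free from $x$. (We enlarge $\M$ if
necessary.)
\end{Def}

For bounded self-adjoint $x$ and $y$, Nica and Speicher \cite{NS98} expressed
the free cumulants of $i[x,y]$ through those of $x$ and $y$. Their proof is a
combinatorial cancellation, which shows that the odd cumulants of $x$ and $y$
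do not contribute. Vasilchuk \cite{Vas} later derived functional equations for
the same distribution from random matrices. For $R$-diagonal $x$ and $y$ one
can use the calculus of \cite{HL} and \cite[Lecture 15]{NS06}. For general $x$
and $y$, the distribution of $|[x,y]|$ can be computed numerically by the
algorithm of \cite{BMS}, but we know of no earlier formula for it, even when
$x$ and $y$ are unitary.

Less is known about regularity. The atoms of polynomials in free self-adjoint
variables are well understood \cite{SS,ACSY}, and there are continuity results
under regularity assumptions on the variables themselves \cite{CS,BM}. To our
knowledge it has remained open whether a commutator of free variables can have
a singular continuous part, even in the self-adjoint case.

In this paper we answer both questions. The answers are phrased in terms of
the following operation on measures. We write $\C^+$ for the open upper
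half-plane and $G_\mu(z)=\int(z-t)^{-1}\,d\mu(t)$ for the Cauchy transform of
$\mu$.

\begin{Def}\label{def:sq}
A symmetric probability measure $\nu$ on $\R$ is \emph{squarable} if there is
a probability measure $\rho$ on $[0,\infty)$ such that
\begin{equation}\label{eq:sq}
G_\nu(z)^2=G_\rho(z^2)\qquad\text{for all } z\in\C^+.
\end{equation}
The measure $\rho$ is unique, and we denote it by $\Sq(\nu)$.
\end{Def}

Since $\Im G_\nu<0$ on $\C^+$, the measure $\Sq(\nu)$ determines $\nu$.

\begin{Ex}\label{ex:first}
The arcsine law on $[-1,1]$ has $G_\nu(z)^2=1/(z^2-1)$, so
$\Sq(\nu)=\delta_1$. The measure $\frac12(\delta_{-1}+\delta_1)$ is not
squarable, because the square of its Cauchy transform has double poles.
\end{Ex}

\begin{Th}\label{thm:positive}
For every operator $x$, the measure $\nu_{x^\sharp}$ is squarable.
\end{Th}

We may therefore attach to each operator $x$ a probability measure
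\[
\rho_x:=\Sq(\nu_{x^\sharp})
\]
on $[0,\infty)$. Table~\ref{table:1} lists some examples, which are checked in
Example~\ref{ex:table}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l l|}
\hline
Operator $x$ & Measure $\rho_x$\\
\hline
unitary of trace $0$ & $\delta_1$\\
self-adjoint unitary of trace $m$ & $m^2\delta_0+(1-m^2)\delta_1$\\
semicircular or circular of variance $1$ &
 $\frac{2}{\pi}\sqrt{t(2-t)}\,dt$ on $[0,2]$\\
self-adjoint with the standard Cauchy law &
 $\frac{2}{\pi}\sqrt{t}\,(1+t)^{-2}\,dt$ on $[0,\infty)$\\
\hline
\end{tabular}
\medskip
\caption{The measure $\rho_x$ for some operators $x$.}
\label{table:1}
\end{table}

Our main result says that these measures multiply under commutators.

\begin{Th}\label{thm:main}
Let $x$ and $y$ be free operators, and let $c=\frac12[x,y]$. Then $\nu_c$ is
squarable and $\Sq(\nu_c)=\rho_x\boxtimes\rho_y$. That is,
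\begin{equation}\label{eq:main}
G_{\nu_c}(z)^2=G_{\rho_x\boxtimes\rho_y}(z^2)
\qquad\text{for all } z\in\C^+.
\end{equation}
\end{Th}

When $x$ and $y$ are unitary, Theorem~\ref{thm:main} gives the whole spectral
distribution of the group commutator. The distribution of a unitary $w$ is
determined by the function
\[
H_w(z)=\tau\big((1+zw)(1-zw)^{-1}\big),\qquad |z|<1,
\]
and hence by $H_w^2$, since $\Re H_w>0$.

\begin{Th}\label{thm:unitary}
Let $u$ and $v$ be free unitaries, and let $u'$ be a free copy of $u$. Then
$\rho_u$ is the unique probability measure on $[0,1]$ with
\[
H_{u'u^*}(z)^2=\int\frac{(1+z)^2}{(1-z)^2+4tz}\,d\rho_u(t),
\]
and similarly for $\rho_v$. The distribution of $w=uvu^*v^*$ is given by
\[
H_{w}(z)^2=\int\frac{(1+z)^2}{(1-z)^2+4tz}\,d(\rho_u\boxtimes\rho_v)(t).
\]
\end{Th}

Thus the distribution of $uvu^*v^*$ is obtained from two free multiplicative
convolutions on the circle, followed by one on $[0,1]$.

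Squarable measures are automatically regular, and this leads to our second
application.

\begin{Th}\label{thm:regular}
Let $x$ and $y$ be free operators, and let $\nu=\nu_{[x,y]}$.
\begin{enumerate}
\item The measure $\nu$ is absolutely continuous on $\R\setminus\{0\}$, with
density in $L^p_{\mathrm{loc}}(\R\setminus\{0\})$ for all $1\le p<2$. Moreover
$\nu([t-\epsilon,t+\epsilon])\le\sqrt{2\epsilon/t}$ for all $t,\epsilon>0$.
\item We have
$\nu(\{0\})=\max\big(\nu_{x^\sharp}(\{0\}),\,\nu_{y^\sharp}(\{0\})\big)$.
\item We have $\int t^{-2}\,d\nu(t)=\infty$. In particular $[x,y]$ never has a
bounded inverse.
\end{enumerate}
If $x$ and $y$ are self-adjoint, the distribution of $i[x,y]$ is absolutely
continuous away from $0$. If they are unitary, the distribution of $xyx^*y^*$
is absolutely continuous away from $1$.
\end{Th}

For two free unitaries of trace $0$, the measure $\nu$ is an arcsine law. So
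neither the range $p<2$ nor the exponent $1/2$ in part (1) can be improved.

Besides Theorem~\ref{thm:positive}, the proof of Theorem~\ref{thm:main} uses
an identity between free cumulants $\kappa_n$, which we now state.

\begin{Def}\label{def:phi}
For $x\in\M$, the \emph{even} and \emph{odd alternating series} of $x$ are
\[
\varphi_x(t)=\sum_{n\ge1}\kappa_{2n}(x,x^*,\ldots,x,x^*)\,t^n,\qquad
\alpha_x(t)=\sum_{n\ge0}\kappa_{2n+1}(x,x^*,\ldots,x^*,x)\,t^n .
\]
\end{Def}

Both series converge near $0$. The linear coefficient of $\varphi_x$ is the
variance $\sigma(x)^2=\tau(x^*x)-|\tau(x)|^2$. So if $x$ is not a scalar,
$\varphi_x$ has a compositional inverse $\varphi_x^{-1}$ near $0$.

\begin{Th}\label{thm:cumulant}
Let $x,y\in\M$ be free and not scalars. Then $\alpha_{[x,y]}=0$, and
\[
\varphi_{[x,y]}^{-1}(2s)=\frac{\varphi_x^{-1}(s)\,\varphi_y^{-1}(s)}{s(1+s)}.
\]
\end{Th}

\begin{Rem}
For self-adjoint $x$ and $y$, Theorem~\ref{thm:cumulant} is the formula of Nica
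and Speicher \cite{NS98}. Our proof is different from theirs, and it gives a
short reason for the disappearance of the odd cumulants. The commutator does
not change when scalars are subtracted from $x$ and $y$. We let these scalars
depend on the spectral parameter, and choose them so that the odd series vanish
at the one point where each is evaluated.

Theorem~\ref{thm:cumulant} can be iterated, so it also determines the singular
value distribution of nested commutators such as $[[x_1,x_2],[x_3,x_4]]$ in
free bounded operators. It is an identity near $s=0$, however, and does not
show how the Cauchy transform behaves near the spectrum. That information comes
from Theorem~\ref{thm:positive}.
\end{Rem}

The paper is arranged as follows. Section~\ref{sec:background} recalls the
results from free probability that we use. In Section~\ref{sec:sq} we study
squarable measures, and in Section~\ref{sec:difference} we prove
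Theorem~\ref{thm:positive}. Section~\ref{sec:cumulant} contains the proof of
Theorem~\ref{thm:cumulant}, and Section~\ref{sec:main} combines the two results
to prove Theorem~\ref{thm:main}. Theorems~\ref{thm:unitary}
and~\ref{thm:regular} are deduced in Section~\ref{sec:applications}, together
with bounds on the norm of a commutator. Section~\ref{sec:future} lists some
open problems, and Appendix~\ref{sec:technical} proves two technical lemmas.

\section{Background on cumulants, transforms and subordination}
\label{sec:background}

We use the following properties of free cumulants, see \cite{NS06}. They are
multilinear and, since $\tau$ is a trace, invariant under cyclic permutations of
their arguments. They satisfy
\[
\overline{\kappa_n(x_1,\ldots,x_n)}=\kappa_n(x_n^*,\ldots,x_1^*),\qquad
|\kappa_n(x_1,\ldots,x_n)|\le16^n\|x_1\|\cdots\|x_n\|.
\]
Mixed cumulants of free elements vanish, and for $n\ge2$ so does any cumulant
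$\kappa_n$ with a scalar argument. It follows that $\varphi_x$ has real
coefficients, and that for $\lambda\in\C$,
\begin{align}
\varphi_{x-\lambda}&=\varphi_x, & \alpha_{x-\lambda}&=\alpha_x-\lambda,
\label{eq:shift}\\
\varphi_{x-x'}&=2\varphi_x, & \alpha_{x-x'}&=0.\label{eq:diff}
\end{align}

Let $E:M_N(\M)\to M_N(\C)$ be the map which applies $\tau$ to each entry.

\begin{Def}\label{def:R}
The \emph{Cauchy transform} of $Z\in M_N(\M)$ is $G_Z(b)=E[(b-Z)^{-1}]$,
defined for those $b\in M_N(\C)$ for which $b-Z$ is invertible. The
\emph{$R$-transform} of $Z$ is the series in $g\in M_N(\C)$ with entries
\begin{equation}\label{eq:R}
\RR_Z(g)_{ij}=\sum_{n\ge1}\ \sum
\kappa_n(Z_{i_1j_1},Z_{i_2j_2},\ldots,Z_{i_nj_n})\,
g_{j_1i_2}g_{j_2i_3}\cdots g_{j_{n-1}i_n},
\end{equation}
where the inner sum runs over all indices with $i_1=i$ and $j_n=j$.
\end{Def}

\begin{Th}[\cite{V95}, {\cite[Chapter 9]{MS}}]\label{thm:R}
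There is a $\delta>0$, depending only on $N$ and on an upper bound for $\|Z\|$,
such that the following hold.
\begin{enumerate}
\item If $g$ is invertible and $\|g\|<\delta$, then \eqref{eq:R} converges and
$G_Z(g^{-1}+\RR_Z(g))=g$.
\item If $b$ is invertible and $\|b^{-1}\|<\delta$, then $g=G_Z(b)$ is
invertible and $g^{-1}+\RR_Z(g)=b$.
\end{enumerate}
\end{Th}

Both statements are forms of the moment--cumulant formula. The uniformity of
$\delta$ comes from the bound on $\kappa_n$ above.

Write $\Im b=(b-b^*)/2i$, and let $\mathbb H_N$ be the set of $b\in M_N(\C)$
for which $\Im b$ is positive definite. If $Z=Z^*$ and $b\in\mathbb H_N$, then
$G_Z(b)$ is defined and has negative definite imaginary part, so it is
invertible.

\begin{Th}[{\cite[Theorem 2.2]{BMS}}]\label{thm:subord}
Let $X,Y\in M_N(\M)$ be self-adjoint, and suppose that the entries of $X$ are
free from the entries of $Y$. For each $b\in\mathbb H_N$ there are
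$\omega_1,\omega_2\in\mathbb H_N$ with $\Im\omega_j\ge\Im b$ such that
\[
G_{X+Y}(b)=G_X(\omega_1)=G_Y(\omega_2)=(\omega_1+\omega_2-b)^{-1}.
\]
\end{Th}

Singular values fit into this framework by Hermitization. For $x\in\M$, put
$\widehat x=\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$.
For $z\in\C^+$, and for real $z>\|x\|$, we have
\begin{equation}\label{eq:herm}
G_{\widehat x}(zI_2)=
\begin{pmatrix}
G_{\nu_x}(z)&\tau\big(x(z^2-x^*x)^{-1}\big)\\[2pt]
\tau\big(x^*(z^2-xx^*)^{-1}\big)&G_{\nu_x}(z)
\end{pmatrix}.
\end{equation}

Finally, let $\rho_1$ and $\rho_2$ be probability measures on $[0,\infty)$.
Their \emph{free multiplicative convolution} $\rho_1\boxtimes\rho_2$ is the
distribution of $a_1^{1/2}a_2a_1^{1/2}$, where $a_1,a_2$ are free positive
operators with distributions $\rho_1,\rho_2$. For a compactly supported
$\rho\ne\delta_0$ on $[0,\infty)$, and for $\zeta$ and $m$ near $0$, put
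\[
\psi_\rho(\zeta)=\int\frac{t\zeta}{1-t\zeta}\,d\rho(t),\qquad
S_\rho(m)=\frac{1+m}{m}\,\psi_\rho^{-1}(m).
\]

\begin{Th}\label{thm:boxtimes}
Let $\rho_1,\rho_2\ne\delta_0$ be probability measures on $[0,\infty)$.
\begin{enumerate}
\item \cite{V87} If both have compact support, then
$S_{\rho_1\boxtimes\rho_2}=S_{\rho_1}S_{\rho_2}$ near $0$.
\item \cite{BV} The operation $\boxtimes$ is jointly weakly continuous at
$(\rho_1,\rho_2)$.
\item \cite{BV,Bel03} We have
$(\rho_1\boxtimes\rho_2)(\{0\})=\max\big(\rho_1(\{0\}),\rho_2(\{0\})\big)$.
\end{enumerate}
\end{Th}

Part (3) holds trivially if one of the measures is $\delta_0$.

\section{Properties of squarable measures}\label{sec:sq}

In this section we give a criterion for a measure to be squarable, and show
that squarable measures are regular. Let
\[
Q=\{z\in\C:\ \Re z>0,\ \Im z>0\}.
\]

\begin{Lemma}\label{lem:criterion}
A symmetric probability measure $\nu$ is squarable if and only if
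$\Re G_\nu\ge0$ on $Q$.
\end{Lemma}

\begin{proof}
Define $\Gamma$ on $\C\setminus[0,\infty)$ by $\Gamma(z^2)=G_\nu(z)^2$ for
$z\in\C^+$. The map $z\mapsto z^2$ takes $Q$ onto $\C^+$. Since $\Im G_\nu<0$,
the stated condition says that $\Im\Gamma\le0$ on $\C^+$. This holds if
$\Gamma=G_\rho$.

Conversely, suppose that $\Im\Gamma\le0$ on $\C^+$. We have $zG_\nu(z)\to1$ as
$z\to\infty$ along $\arg z=\pi/4$, so $ir\,\Gamma(ir)\to1$ as $r\to\infty$. By
Nevanlinna's theorem, $\Gamma=G_\rho$ on $\C^+$ for a probability measure $\rho$
on $\R$. As $\nu$ is symmetric, $G_\nu$ is purely imaginary on the imaginary
axis. So $\Gamma$ is analytic and real on $(-\infty,0)$, and Stieltjes inversion
gives $\rho((-\infty,0))=0$. Now \eqref{eq:sq} holds on $Q$, and hence on $\C^+$.
\end{proof}

In particular, dilations of squarable measures are squarable.

\begin{Lemma}\label{lem:closed}
If squarable measures $\nu_n$ converge weakly to a probability measure $\nu$,
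then $\nu$ is squarable and $\Sq(\nu_n)\to\Sq(\nu)$ weakly.
\end{Lemma}

\begin{proof}
Weak convergence to a probability measure is equivalent to pointwise convergence
of Cauchy transforms on $\C^+$. So the first claim follows from
Lemma~\ref{lem:criterion}, and the second from \eqref{eq:sq}.
\end{proof}

For a compactly supported symmetric $\nu$ with moments $m_n$, write
\[
M_\nu(\zeta)=\sum_{n\ge0}m_{2n}\zeta^n,\qquad\text{so that}\qquad
zG_\nu(z)=M_\nu(z^{-2}).
\]

\begin{Lemma}\label{lem:moments}
Let $\nu$ be squarable with compact support, and let $\rho=\Sq(\nu)$. Then
\begin{equation}\label{eq:series}
1+\psi_\rho=M_\nu^2
\end{equation}
near $0$. The mean of $\rho$ is $2m_2$, and
$\max\supp\rho=(\max\supp\nu)^2$.
\end{Lemma}

\begin{proof}
Let $L=\max\supp\nu$. By \eqref{eq:sq}, $G_\rho$ extends analytically across
$(L^2,\infty)$ with real values, so $\supp\rho\subseteq[0,L^2]$. Expanding
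\eqref{eq:sq} at infinity gives \eqref{eq:series}. Hence the $n$th moment of
$\rho$ is $\sum_jm_{2j}m_{2n-2j}\ge m_{2n}$, which gives the remaining claims.
\end{proof}

\begin{Prop}\label{prop:regular}
Let $\nu$ be squarable, and let $\rho=\Sq(\nu)$.
\begin{enumerate}
\item For all $t,\epsilon>0$ we have
$\nu([t-\epsilon,t+\epsilon])\le\sqrt{2\epsilon/t}$.
\item On $\R\setminus\{0\}$ the measure $\nu$ has a density, which lies in
$L^p_{\mathrm{loc}}$ for $1\le p<2$.
\item We have $\rho(\{0\})=\nu(\{0\})^2$ and $\int t^{-2}\,d\nu(t)=\infty$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) For $z\in Q$ we have $|G_\rho(z^2)|\le1/\Im(z^2)$, so
\begin{equation}\label{eq:bound}
|G_\nu(t+i\epsilon)|\le(2t\epsilon)^{-1/2}.
\end{equation}
The claim follows because
$-\Im G_\nu(t+i\epsilon)\ge\nu([t-\epsilon,t+\epsilon])/2\epsilon$.

(2) It suffices to treat $1<p<2$. By Lemma~\ref{lem:criterion}, the argument of
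$e^{i\pi/4}G_\nu$ on $Q$ lies in $[-\pi/4,\pi/4]$. So
$f=(e^{i\pi/4}G_\nu)^p$ is analytic on $Q$, and
\[
\Re f\ge\cos(p\pi/4)\,|G_\nu|^p,\qquad\text{where }\cos(p\pi/4)>0.
\]
Fix $0<t_1<t_2$, and integrate $f$ around the rectangle
$[t_1,t_2]\times[\epsilon,1]$. By \eqref{eq:bound}, each vertical side
contributes at most $\int_0^1(2t_1r)^{-p/2}\,dr<\infty$. The top side does not
depend on $\epsilon$. By Cauchy's theorem the integral over the bottom side
stays bounded as $\epsilon\to0$, and taking real parts gives
\[
\sup_{0<\epsilon<1}\int_{t_1}^{t_2}|G_\nu(t+i\epsilon)|^p\,dt<\infty .
\]
The measures $-\pi^{-1}\Im G_\nu(t+i\epsilon)\,dt$ converge weakly to $\nu$, and
bounded sets in $L^p$ are relatively weakly compact. So $\nu$ has an $L^p$
density on $(t_1,t_2)$. The negative half-line follows by symmetry.

(3) Setting $z=i\epsilon$ in \eqref{eq:sq} gives
\[
\left(\int\frac{\epsilon}{t^2+\epsilon^2}\,d\nu(t)\right)^2
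=\int\frac{d\rho(t)}{t+\epsilon^2}.
\]
Multiplying by $\epsilon^2$ and letting $\epsilon\to0$ proves the first claim.
The right-hand side is positive and increases as $\epsilon$ decreases. If
$\int t^{-2}d\nu$ were finite, the left-hand side would tend to $0$.
\end{proof}

\section{The difference of two free copies}\label{sec:difference}

In this section we prove Theorem~\ref{thm:positive}. By
Lemma~\ref{lem:criterion}, it is enough to show that the Cauchy transform is
never purely imaginary on $Q$. A purely imaginary value would force
$G_{\widehat x}$ to take the same value at two points given by subordination. A
Schwarz--Pick inequality, Lemma~\ref{lem:SP}, will show that these points
coincide.

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
First suppose that $x$ is bounded, and let $d=x-x'$. Exchanging $x$ and $x'$
shows that $d$ and $-d$ have the same $*$-distribution. So the off-diagonal
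entries in \eqref{eq:herm} vanish for $d$, and
$G_{\widehat d}(zI_2)=G_{\nu_d}(z)I_2$.

Let $z\in\C^+$, and suppose that $\Re G_{\nu_d}(z)=0$. We claim that $\Re z=0$.
Apply Theorem~\ref{thm:subord} with $X=\widehat x$, $Y=-\widehat{x'}$ and
$b=zI_2$. The matrix
\[
F:=\omega_1+\omega_2-zI_2=G_{\nu_d}(z)^{-1}I_2
\]
satisfies $F^*=-F$. Put $b_1=\omega_1$ and $b_2=-\omega_2^*$, so that
$\Im b_j=\Im\omega_j$. Since $x'$ is a copy of $x$, we have
\[
G_X(b_2)=-G_Y(\omega_2)^*=-(F^*)^{-1}=F^{-1}=G_X(b_1).
\]
Let $h(b)=G_X(b)^{-1}-b$. Then
\[
h(b_1)=\omega_2-zI_2,\qquad
h(b_2)=-(F-\omega_2)^*=-(\omega_1-zI_2)^*,
\]
and $h(b_1)-h(b_2)=b_2-b_1$. As $\Im z>0$, there is a $\theta\in(0,1)$ such that
\begin{equation}\label{eq:theta}
\Im h(b_1)\le\theta\Im b_2,\qquad \Im h(b_2)\le\theta\Im b_1 .
\end{equation}
Let
\[
D(b_1,b_2)=\big\|(\Im b_1)^{-1/2}(b_1-b_2)(\Im b_2)^{-1/2}\big\|.
\]
By Lemma~\ref{lem:SP} and \eqref{eq:theta}, for all $\xi,\eta\in\C^2$ we have
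\[
|\xi^*(b_2-b_1)\eta|\le\theta\,D(b_1,b_2)\,
\big(\xi^*(\Im b_2)\xi\big)^{1/2}\big(\eta^*(\Im b_1)\eta\big)^{1/2}.
\]
This says that $D(b_2,b_1)\le\theta D(b_1,b_2)$. Exchanging the roles of $b_1$
and $b_2$ gives $D(b_1,b_2)\le\theta D(b_2,b_1)$. Hence $b_1=b_2$, that is,
$\omega_2=-\omega_1^*$. Then $zI_2=\omega_1-\omega_1^*-F$ is skew-Hermitian, and
the claim follows.

So $\Re G_{\nu_d}$ has no zero in the connected set $Q$. It is positive for large
$z$ with $\arg z=\pi/4$, and therefore on all of $Q$. By
Lemma~\ref{lem:criterion}, $\nu_d$ is squarable, and so is its dilation
$\nu_{x^\sharp}$.

For unbounded $x$, apply this to the truncations in Lemma~\ref{lem:truncate} and
use Lemma~\ref{lem:closed}.
\end{proof}

\begin{Rem}\label{rem:mean}
We have $\rho_x=\delta_0$ exactly when $x=x'$, which by freeness means that $x$
is a scalar. If $x$ is bounded, Lemma~\ref{lem:moments} shows that $\rho_x$ has
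mean $\sigma(x)^2$ and that $\max\supp\rho_x=\|x^\sharp\|^2$.
\end{Rem}

\begin{Ex}\label{ex:table}
We check Table~\ref{table:1}. If $x$ is a unitary of trace $0$, then $x^*x'$ is a
Haar unitary. So $\nu_{x^\sharp}$ is the arcsine law of Example~\ref{ex:first}.

If $x$ is a self-adjoint unitary of trace $m$, then $x^\sharp$ is a difference of
two projections of trace $(1+m)/2$. Its norm is at most $1$, and its kernel has
trace at least $|m|$. So $\rho_x$ lives on $[0,1]$, has mass at least $m^2$ at
$0$ by Proposition~\ref{prop:regular}(3), and has mean $1-m^2$. This forces
$\rho_x=m^2\delta_0+(1-m^2)\delta_1$.

In the last two rows, $G_{\nu_{x^\sharp}}(z)$ equals $z-\sqrt{z^2-2}$ and
$1/(z+i)$ respectively. The densities follow by squaring and Stieltjes inversion.
\end{Ex}

\section{A cumulant formula for the commutator}\label{sec:cumulant}

In this section we prove Theorem~\ref{thm:cumulant}. We use the linearization
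trick of Haagerup--Thorbj{\o}rnsen \cite{HT} and Anderson \cite{And}, as in
\cite{BMS}, to pass to a $6\times6$ matrix which is linear in $x$ and $y$. We
then solve the resulting matrix equation explicitly. The first step is to
evaluate the $R$-transform of a matrix which is supported on a matching.

\begin{Lemma}\label{lem:matching}
Let $x\in\M$, and let $P$ be a set of pairwise disjoint ordered pairs $(i,j)$ of
distinct indices in $\{1,\ldots,N\}$. Let $Z\in M_N(\M)$ have entries $Z_{ij}=x$
and $Z_{ji}=x^*$ for $(i,j)\in P$, and zeros elsewhere. Let $g\in M_N(\C)$ be
small, and suppose that its principal submatrix on the indices occurring in $P$
is diagonal with positive diagonal entries. Then for $(i,j)\in P$, the principal
submatrix of $\RR_Z(g)$ on $(i,j)$ is
\[
\begin{pmatrix}
\varphi_x(t)/g_{ii}&\alpha_x(t)\\[2pt]
\overline{\alpha_x(t)}&\varphi_x(t)/g_{jj}
\end{pmatrix},\qquad\text{where } t=g_{ii}g_{jj}.
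\]
All other entries of $\RR_Z(g)$ are zero.
\end{Lemma}

\begin{proof}
In a nonzero term of \eqref{eq:R}, every index occurs in $P$. The assumption on
$g$ then forces $j_k=i_{k+1}$ for all $k$. Since the pairs are disjoint, the
indices alternate between the two members of a single pair $(i,j)$. So the
arguments of the cumulant alternate between $x$ and $x^*$.

The entry $(i,i)$ collects the terms
$\kappa_{2n}(x,x^*,\ldots,x,x^*)\,g_{jj}^{n}g_{ii}^{n-1}$, and the entry $(i,j)$
collects the terms $\kappa_{2n+1}(x,x^*,\ldots,x)\,t^n$. The entries $(j,j)$ and
$(j,i)$ are obtained by exchanging $x$ with $x^*$ and $i$ with $j$. Under this
exchange the even cumulants are unchanged, by cyclic invariance, and the odd ones
are conjugated.
\end{proof}

The case $N=2$ gives, for small $\gamma>0$,
\begin{equation}\label{eq:Rhat}
\RR_{\widehat x}(\gamma I_2)=
\begin{pmatrix}
\varphi_x(\gamma^2)/\gamma&\alpha_x(\gamma^2)\\[2pt]
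\overline{\alpha_x(\gamma^2)}&\varphi_x(\gamma^2)/\gamma
\end{pmatrix}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cumulant}]
Write $C=[x,y]$. Let $s>0$ be small, and put
\[
t_1=\varphi_x^{-1}(s),\qquad t_2=\varphi_y^{-1}(s).
\]
These numbers are positive and of order $s$. Define
\[
x_0=x-\alpha_x(t_1),\qquad y_0=y-\alpha_y(t_2).
\]
The operators $x_0$ and $y_0$ are free, their norms stay bounded as $s\to0$, and
$[x_0,y_0]=C$. By \eqref{eq:shift},
\begin{equation}\label{eq:centered}
\varphi_{x_0}(t_1)=\varphi_{y_0}(t_2)=s,\qquad
\alpha_{x_0}(t_1)=\alpha_{y_0}(t_2)=0.
\end{equation}

Consider the matrices
\[
V=\begin{pmatrix}x_0&0&y_0&0\\0&y_0^*&0&x_0^*\end{pmatrix},\qquad
K=\begin{pmatrix}0&1\\1&0\end{pmatrix}\oplus
\begin{pmatrix}0&-1\\-1&0\end{pmatrix},\qquad
Z=\begin{pmatrix}0&V\\V^*&0\end{pmatrix}.
\]
We have $K^{-1}=K$ and $VKV^*=\widehat C$. The $6\times6$ matrix $Z$ is a sum
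$Z_1+Z_2$ of two matrices as in Lemma~\ref{lem:matching}. Here $Z_1$ carries
$x_0$ on the pairs $(1,3)$ and $(6,2)$, and $Z_2$ carries $y_0$ on the pairs
$(1,5)$ and $(4,2)$. Mixed cumulants vanish, so $\RR_Z=\RR_{Z_1}+\RR_{Z_2}$.

Now set
\[
g_0=s^{1/4},\qquad p=\frac{t_1}{g_0},\qquad q=\frac{t_2}{g_0},\qquad
r=\sqrt{\frac{pq(1+s)}{s}},
\]
and
\[
g=\begin{pmatrix}g_0&0\\0&g_0\end{pmatrix}\oplus
\begin{pmatrix}p&r\\r&q\end{pmatrix}\oplus
\begin{pmatrix}q&-r\\-r&p\end{pmatrix}.
\]
Every entry of $g$ is $O(s^{1/4})$, while $\|Z\|$ stays bounded. So $g$ is small
enough for Theorem~\ref{thm:R} when $s$ is small. The principal submatrices of
$g$ on $\{1,2,3,6\}$ and on $\{1,2,4,5\}$ are diagonal, and
\[
g_{11}g_{33}=g_{66}g_{22}=t_1,\qquad g_{11}g_{55}=g_{44}g_{22}=t_2 .
\]
Therefore Lemma~\ref{lem:matching} and \eqref{eq:centered} give
\[
\RR_Z(g)=\operatorname{diag}\Big(\frac{2s}{g_0},\ \frac{2s}{g_0},\
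\frac sp,\ \frac sq,\ \frac sq,\ \frac sp\Big).
\]
Since $pq-r^2=-pq/s$, the matrix $g$ is invertible, with
\[
g^{-1}=\frac1{g_0}I_2\oplus
\begin{pmatrix}-s/p&\beta\\ \beta&-s/q\end{pmatrix}\oplus
\begin{pmatrix}-s/q&-\beta\\ -\beta&-s/p\end{pmatrix},
\qquad \beta=\frac{rs}{pq}=\sqrt{\frac{s(1+s)}{pq}} .
\]
Adding the last two displays, we obtain
\[
b:=g^{-1}+\RR_Z(g)=\frac{1+2s}{g_0}\,I_2\oplus\beta K .
\]

By Theorem~\ref{thm:R}(1), $E[(b-Z)^{-1}]=g$. We compare the upper left
$2\times2$ blocks, using the Schur complement formula:
\[
E\Big[\Big(\frac{1+2s}{g_0}\,I_2-\beta^{-1}VKV^*\Big)^{-1}\Big]=g_0I_2 .
\]
With $\gamma=g_0/\beta$, this reads
\begin{equation}\label{eq:GC}
G_{\widehat C}\Big(\frac{1+2s}{\gamma}\,I_2\Big)=\gamma I_2,\qquad
\gamma^2=\frac{t_1t_2}{s(1+s)} .
\end{equation}
The operator $C$ does not depend on $s$, and $\gamma\to0$ as $s\to0$. So
Theorem~\ref{thm:R}(2) applies to \eqref{eq:GC}, and gives
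$\RR_{\widehat C}(\gamma I_2)=(2s/\gamma)I_2$. By \eqref{eq:Rhat},
\[
\varphi_C(\gamma^2)=2s,\qquad \alpha_C(\gamma^2)=0
\]
for all small $s>0$. Finally, $\gamma^2$ is an analytic function of $s$ with a
simple zero at $s=0$, so both identities hold as identities of power series.
\end{proof}

\begin{Ex}
Suppose that $x$ and $y$ have variance $1$, and let $k_x$ and $k_y$ be the
coefficients of $t^2$ in $\varphi_x$ and $\varphi_y$. Then
Theorem~\ref{thm:cumulant} gives
$\varphi_{[x,y]}(t)=2t+2(1+k_x+k_y)t^2+\cdots$. Hence
\[
\tau\big(|[x,y]|^2\big)=2,\qquad \tau\big(|[x,y]|^4\big)=10+2k_x+2k_y .
\]
For Haar unitaries we have $k_x=k_y=-1$, and these are the moments $2$ and $6$ of
the arcsine law on $[-2,2]$.
\end{Ex}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We now rewrite Theorem~\ref{thm:cumulant} as an identity between $S$-transforms.
The following lemma passes from cumulants to moments.

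\begin{Lemma}\label{lem:param}
Let $d\in\M$ satisfy $\alpha_d=0$. If $t>0$ is small and $\varphi_d(t)=2s$, then
\[
M_{\nu_{d/2}}\Big(\frac{4t}{(1+2s)^2}\Big)=1+2s .
\]
\end{Lemma}

\begin{proof}
Take $\gamma=\sqrt t$ in \eqref{eq:Rhat}. By Theorem~\ref{thm:R}(1) and
\eqref{eq:herm}, we have $G_{\nu_d}(z)=\sqrt t$ at $z=(1+2s)/\sqrt t$. So
$M_{\nu_d}(z^{-2})=1+2s$. Since $M_{\nu_{d/2}}(4\zeta)=M_{\nu_d}(\zeta)$, the
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $x$ or $y$ is a scalar, then $\nu_c$ and $\rho_x\boxtimes\rho_y$ both equal
$\delta_0$, and \eqref{eq:main} holds. So assume that neither is a scalar. Then
$\rho_x,\rho_y\neq\delta_0$ by Remark~\ref{rem:mean}.

Suppose first that $x$ and $y$ are bounded. For small $s>0$, put
\[
t_1=\varphi_x^{-1}(s),\qquad t_2=\varphi_y^{-1}(s),\qquad
t_3=\frac{t_1t_2}{s(1+s)},\qquad m=4s(1+s),
\]
and note that $1+m=(1+2s)^2$. By \eqref{eq:diff}, Lemma~\ref{lem:param} applies to
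$d=x-x'$ with $t=t_1$. Together with \eqref{eq:series}, it gives
$\psi_{\rho_x}(4t_1/(1+m))=m$. The same argument applies to $y$, so
\[
S_{\rho_x}(m)=\frac{t_1}{s(1+s)},\qquad S_{\rho_y}(m)=\frac{t_2}{s(1+s)} .
\]
Let $\rho=\rho_x\boxtimes\rho_y$. By Theorem~\ref{thm:boxtimes}(1),
$S_\rho(m)=4t_3/m$. This means that
\[
1+\psi_\rho(\zeta)=(1+2s)^2\qquad\text{at}\qquad\zeta=\frac{4t_3}{(1+2s)^2}.
\]
By Theorem~\ref{thm:cumulant}, Lemma~\ref{lem:param} also applies to $d=[x,y]$
with $t=t_3$. It gives $M_{\nu_c}(\zeta)=1+2s$ at the same point $\zeta$. As $s$
varies, $\zeta$ covers an interval $(0,\zeta_0)$. So $1+\psi_\rho=M_{\nu_c}^2$
near $0$. This is \eqref{eq:main} for large $z$, and it extends to $\C^+$ by
analytic continuation.

For general $x$ and $y$, let $x_n$ and $y_n$ be the bounded truncations of
Lemma~\ref{lem:truncate}. By that lemma and Lemma~\ref{lem:closed}, we have
$\rho_{x_n}\to\rho_x$, $\rho_{y_n}\to\rho_y$ and
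$\nu_{[x_n,y_n]/2}\to\nu_c$ weakly. By Theorem~\ref{thm:boxtimes}(2), we may pass
to the limit in \eqref{eq:main}.
\end{proof}

\section{Group commutators, regularity and norms}\label{sec:applications}

In this section we deduce Theorems~\ref{thm:unitary} and~\ref{thm:regular}. We
first translate Definition~\ref{def:sq} to the unit circle.

\begin{Lemma}\label{lem:circle}
Let $w$ be a unitary with the same distribution as $w^*$. Suppose that
$\nu=\nu_{(1-w)/2}$ is squarable. Then $\Sq(\nu)$ is the unique probability
measure $\rho$ on $[0,1]$ such that
\[
H_w(z)^2=\int\frac{(1+z)^2}{(1-z)^2+4tz}\,d\rho(t)\qquad\text{for }|z|<1.
\]
\end{Lemma}

\begin{proof}
The average of $(1+z\lambda)/(1-z\lambda)$ over $\lambda=e^{\pm i\theta}$ is
\[
\frac{1-z^2}{(1-z)^2+4z\sin^2(\theta/2)},
\]
and $|\sin(\theta/2)|=|1-e^{i\theta}|/2$. So for small $z$,
\[
H_w(z)=\frac{1+z}{1-z}\,M_\nu(\zeta),\qquad\text{where }
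\zeta=\frac{-4z}{(1-z)^2}.
\]
Hence for small $z$ the stated identity is equivalent to \eqref{eq:series}. By
Lemma~\ref{lem:moments} it holds for $\rho=\Sq(\nu)$, which lives on $[0,1]$, and
it determines the moments of $\rho$. For $t\in[0,1]$ the zeros of $(1-z)^2+4tz$
lie on the unit circle, so both sides are analytic in the disc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unitary}]
Multiplication by a unitary does not change singular value distributions, and
\[
u-u'=(1-u'u^*)u,\qquad uv-vu=-(1-w)vu .
\]
By Theorems~\ref{thm:positive} and~\ref{thm:main} and Lemma~\ref{lem:circle}, it
is therefore enough to show that each of $u'u^*$ and $w$ has the same distribution
as its adjoint. For $u'u^*$ this follows by exchanging $u$ and $u'$.

For $w$, consider the linear functional on the group algebra of the free group on
two letters which sends a word to the trace of the reversed word in $u$ and $v$.
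It agrees with $\tau$ on the powers of each letter. It vanishes on alternating
products of centered Laurent polynomials in the two letters, since the reverse of
such a product is again one. These two properties determine the functional, so
reversing a word in $u$ and $v$ does not change its trace. Hence
\[
\tau(w^n)=\tau\big((v^*u^*vu)^n\big)=\tau\big((vuv^*u^*)^n\big)
=\tau\big((w^*)^n\big)
\]
for all $n$, as required.
\end{proof}

\begin{Ex}
Comparing the coefficients of $z$ in Theorem~\ref{thm:unitary} recovers the
familiar identity $1-\tau(w)=(1-|\tau(u)|^2)(1-|\tau(v)|^2)$. If $\tau(v)=0$, then
$\rho_v=\delta_1$, and $w$ has the same distribution as $u'u^*$. This agrees with
the fact that $vuv^*$ is then free from $u$.
\end{Ex}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
The measure $\nu$ is a dilation of the measure $\nu_c$ in Theorem~\ref{thm:main},
so it is squarable. Parts (1) and (3) follow from
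Proposition~\ref{prop:regular}. By Proposition~\ref{prop:regular}(3) and
Theorem~\ref{thm:boxtimes}(3),
\[
\nu(\{0\})^2=(\rho_x\boxtimes\rho_y)(\{0\})
=\max\big(\nu_{x^\sharp}(\{0\})^2,\ \nu_{y^\sharp}(\{0\})^2\big),
\]
which is part (2).

If $x$ and $y$ are self-adjoint, then $\nu$ is the symmetrization of the
distribution of $i[x,y]$, so that distribution is at most $2\nu$. If they are
unitary and $w=xyx^*y^*$, then $\nu=\nu_{1-w}$. The map
$\lambda\mapsto|1-\lambda|$ is Lipschitz, so it takes null subsets of the circle
which avoid $1$ to null subsets of $(0,2]$. By part (1), such sets have measure
zero for the distribution of $w$.
\end{proof}

For self-adjoint $x$ and $y$, the atoms of the commutator had already been
determined in \cite{ACSY}. We end with a consequence for operator norms.

\begin{Cor}\label{cor:norm}
If $x,y\in\M$ are free, then
$\|[x,y]\|^2=4\max\supp(\rho_x\boxtimes\rho_y)$, and
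\[
\|x-x'\|\,\sigma(y)\ \le\ \|xy-yx\|\ \le\ \tfrac12\,\|x-x'\|\,\|y-y'\| .
\]
Both inequalities are equalities when $y$ is a unitary of trace $0$.
\end{Cor}

\begin{proof}
The formula follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:moments}. Let
$a_1$ and $a_2$ be free positive operators with distributions $\rho_x$ and
$\rho_y$. The conditional expectation of $a_1^{1/2}a_2a_1^{1/2}$ onto the algebra
generated by $a_1$ is $\tau(a_2)a_1$. So
\[
\|a_1\|\,\tau(a_2)\le\|a_1^{1/2}a_2a_1^{1/2}\|\le\|a_1\|\,\|a_2\|,
\]
and the inequalities follow from Remark~\ref{rem:mean}. If $y$ is a unitary of
trace $0$, then $a_2=1$.
\end{proof}

\section{Future questions}\label{sec:future}

We close with some problems that our methods do not settle.

\begin{Prob}
Describe the probability measures on $[0,\infty)$ which are of the form $\rho_x$,
for $x$ self-adjoint, unitary, or arbitrary.
\end{Prob}

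\begin{Prob}
Find the Brown measure of $[x,y]$ for arbitrary free $x$ and $y$.
\end{Prob}

This requires the singular values of $[x,y]-\lambda$. For $\lambda\ne0$, the upper
left block of the matrix $g$ in Section~\ref{sec:cumulant} is in general no longer
diagonal, and Lemma~\ref{lem:matching} does not apply.

\begin{Prob}\label{prob:finite}
Find an analogue of Theorem~\ref{thm:main} for expected characteristic
polynomials.
\end{Prob}

For Hermitian matrices $A$ and $B$ and a Haar unitary matrix $U$, Campbell
\cite{Cam} computed the expected characteristic polynomial of $i[A,UBU^*]$. It is
conjectured to have only real roots \cite{CMP}, and we have not been able to prove
this. His formula is a finite multiplicative convolution of three polynomials, one
of which is not real-rooted. Theorem~\ref{thm:main} shows that in the limit of
large dimension this factor can be absorbed by squaring the Cauchy transform. Is
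there an operation on polynomials which plays the same role?

\appendix
\section{Technical results for the proofs of Theorems~\ref{thm:positive}
and~\ref{thm:main}}\label{sec:technical}

The first lemma is a Schwarz--Pick inequality of a standard kind; compare
\cite{Bel17}. We include a direct proof.

\begin{Lemma}\label{lem:SP}
Let $X\in M_N(\M)$ be self-adjoint, and let $h(b)=G_X(b)^{-1}-b$. For
$b_1,b_2\in\mathbb H_N$ and $\xi,\eta\in\C^N$ we have
\[
\big|\xi^*\big(h(b_1)-h(b_2)\big)\eta\big|\le D(b_1,b_2)\,
\big(\xi^*\Im h(b_1)\,\xi\big)^{1/2}\big(\eta^*\Im h(b_2)\,\eta\big)^{1/2},
\]
where $D(b_1,b_2)=\|(\Im b_1)^{-1/2}(b_1-b_2)(\Im b_2)^{-1/2}\|$.
\end{Lemma}

\begin{proof}
For $b$ with positive or negative definite imaginary part, put
\[
R_b=(b-X)^{-1},\qquad F_b=G_X(b)^{-1},\qquad
A_b=F_bR_b-1,\qquad B_b=R_bF_b-1 .
\]
Then $E[A_b]=E[B_b]=0$, $B_{b^*}=A_b^*$ and $h(b^*)=h(b)^*$. For two such matrices
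$b$ and $b'$, the resolvent identity gives
\[
F_b-F_{b'}=F_b\,E\big[R_b(b-b')R_{b'}\big]\,F_{b'}
=E\big[(1+A_b)(b-b')(1+B_{b'})\big].
\]
Hence
\begin{equation}\label{eq:hdiff}
h(b)-h(b')=E\big[A_b(b-b')B_{b'}\big].
\end{equation}
Taking $(b,b')=(b_1,b_1^*)$ and $(b,b')=(b_2^*,b_2)$, we get
\[
\Im h(b_1)=E\big[A_{b_1}(\Im b_1)A_{b_1}^*\big],\qquad
\Im h(b_2)=E\big[B_{b_2}^*(\Im b_2)B_{b_2}\big].
\]
So the vectors $f_1=(\Im b_1)^{1/2}A_{b_1}^*\xi$ and
$f_2=(\Im b_2)^{1/2}B_{b_2}\eta$ in $L^2(\M,\tau)^N$ have squared norms
$\xi^*\Im h(b_1)\,\xi$ and $\eta^*\Im h(b_2)\,\eta$. By \eqref{eq:hdiff},
\[
\xi^*\big(h(b_1)-h(b_2)\big)\eta
=\tau\big(f_1^*\,(\Im b_1)^{-1/2}(b_1-b_2)(\Im b_2)^{-1/2}f_2\big),
\]
and the lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{Lemma}\label{lem:truncate}
For an operator $x$, let $x_n=x\,\mathbf 1_{[0,n]}(|x|)\in\M$. Then
$\nu_{x_n^\sharp}\to\nu_{x^\sharp}$ weakly. If $x$ and $y$ are free, then so are
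$x_n$ and $y_n$, and $\nu_{[x_n,y_n]}\to\nu_{[x,y]}$ weakly.
\end{Lemma}

\begin{proof}
The operator $x_n$ lies in the von Neumann algebra generated by $x$, which gives
the claim about freeness. The operators affiliated with $\M$ form a $*$-algebra.
Let $\rk(T)$ be the trace of the support projection of $T$. This function is
subadditive, and $\rk(T_1T_2)\le\min(\rk T_1,\rk T_2)$. We have
$\rk(x-x_n)=\tau(\mathbf 1_{(n,\infty)}(|x|))\to0$, and likewise for $x'$ and $y$.
Hence
\[
\rk(x^\sharp-x_n^\sharp)\to0,\qquad \rk\big([x,y]-[x_n,y_n]\big)\to0 .
\]
The generalized singular numbers satisfy
$\mu_{s+t}(T_1+T_2)\le\mu_s(T_1)+\mu_t(T_2)$ by \cite[Lemma 2.5]{FK}, and
$\mu_t(T)=0$ for $t\ge\rk T$. So the distribution functions of $|T_1|$ and $|T_2|$
differ everywhere by at most $\rk(T_1-T_2)$. The lemma follows.
\end{proof}

\begin{thebibliography}{ACSY24}

\bibitem[And13]{And}
G.~W. Anderson, \emph{Convergence of the largest singular value of a polynomial in
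independent Wigner matrices}, Ann. Probab. \textbf{41} (2013).

\bibitem[ACSY24]{ACSY}
O.~Arizmendi, G.~C\'ebron, R.~Speicher, and S.~Yin, \emph{Universality of free
random variables: atoms for non-commutative rational functions}, Adv. Math.
\textbf{443} (2024).

\bibitem[BM20]{BM}
M.~Banna and T.~Mai, \emph{H\"older continuity of cumulative distribution
functions for noncommutative polynomials under finite free Fisher information},
J. Funct. Anal. \textbf{279} (2020).

\bibitem[Bel03]{Bel03}
S.~T. Belinschi, \emph{The atoms of the free multiplicative convolution of two
probability distributions}, Integral Equations Operator Theory \textbf{46} (2003).

\bibitem[Bel08]{Bel08}
S.~T. Belinschi, \emph{The Lebesgue decomposition of the free additive convolution
of two probability distributions}, Probab. Theory Related Fields \textbf{142}
(2008).

\bibitem[Bel17]{Bel17}
S.~T. Belinschi, \emph{A noncommutative version of the
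Julia--Wolff--Carath\'eodory theorem}, J. Lond. Math. Soc. \textbf{95} (2017).

\bibitem[BMS17]{BMS}
S.~T. Belinschi, T.~Mai, and R.~Speicher, \emph{Analytic subordination theory of
operator-valued free additive convolution and the solution of a general random
matrix problem}, J. Reine Angew. Math. \textbf{732} (2017).

\bibitem[BV93]{BV}
H.~Bercovici and D.~Voiculescu, \emph{Free convolution of measures with unbounded
support}, Indiana Univ. Math. J. \textbf{42} (1993).

\bibitem[Cam22]{Cam}
J.~Campbell, \emph{Commutators in finite free probability, I}, preprint (2022).

\bibitem[CMP25]{CMP}
J.~Campbell, R.~Morales, and D.~Perales, \emph{Even hypergeometric polynomials and
finite free commutators}, preprint (2025).

\bibitem[CS16]{CS}
I.~Charlesworth and D.~Shlyakhtenko, \emph{Free entropy dimension and regularity
of non-commutative polynomials}, J. Funct. Anal. \textbf{271} (2016).

\bibitem[FK86]{FK}
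T.~Fack and H.~Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable
operators}, Pacific J. Math. \textbf{123} (1986).

\bibitem[HL00]{HL}
U.~Haagerup and F.~Larsen, \emph{Brown's spectral distribution measure for
$R$-diagonal elements in finite von Neumann algebras}, J. Funct. Anal.
\textbf{176} (2000).

\bibitem[HT05]{HT}
U.~Haagerup and S.~Thorbj{\o}rnsen, \emph{A new application of random matrices:
$\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group}, Ann. of Math.
\textbf{162} (2005).

\bibitem[Ji21]{Ji}
H.~C. Ji, \emph{Regularity properties of free multiplicative convolution on the
positive line}, Int. Math. Res. Not. IMRN (2021).

\bibitem[MS17]{MS}
J.~A. Mingo and R.~Speicher, \emph{Free probability and random matrices}, Fields
Institute Monographs 35, Springer, 2017.

\bibitem[NS98]{NS98}
A.~Nica and R.~Speicher, \emph{Commutators of free random variables}, Duke Math.
J. \textbf{92} (1998).

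\bibitem[NS06]{NS06}
A.~Nica and R.~Speicher, \emph{Lectures on the combinatorics of free probability},
London Math. Soc. Lecture Note Series 335, Cambridge University Press, 2006.

\bibitem[SS15]{SS}
D.~Shlyakhtenko and P.~Skoufranis, \emph{Freely independent random variables with
non-atomic distributions}, Trans. Amer. Math. Soc. \textbf{367} (2015).

\bibitem[Vas03]{Vas}
V.~Vasilchuk, \emph{On the asymptotic distribution of the commutator and
anticommutator of random matrices}, J. Math. Phys. \textbf{44} (2003).

\bibitem[Voi86]{V86}
D.~Voiculescu, \emph{Addition of certain noncommuting random variables}, J. Funct.
Anal. \textbf{66} (1986).

\bibitem[Voi87]{V87}
D.~Voiculescu, \emph{Multiplication of certain noncommuting random variables},
J. Operator Theory \textbf{18} (1987).

\bibitem[Voi91]{V91}
D.~Voiculescu, \emph{Limit laws for random matrices and free products}, Invent.
Math. \textbf{104} (1991).

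\bibitem[Voi95]{V95}
D.~Voiculescu, \emph{Operations on certain non-commutative operator-valued random
variables}, Ast\'erisque \textbf{232} (1995).

\end{thebibliography}

\end{document}
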